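\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pol}{pol}
\newcommand{\step}[1]{\smallskip\noindent$\bullet$ Step #1.}

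\title[Purity of $\mu$-constant strata]{Purity of $\mu$-constant strata\\
and a problem of Arnold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a $\mu$-constant stratum of isolated critical points of holomorphic
functions. We prove that $S$ is affine, so that its boundary has pure codimension
one in its closure. We deduce that $S$ is joined to the Morse stratum $A_1$ by a
chain of strata of all codimensions. This answers a question asked by Arnold in 1975.

We then turn to the companion question of which singularities split off $A_1$. A
general member of a stratum does so exactly when the stratum is adjacent to another
one of the same modality. If a weighted homogeneous singularity does so, the ratios
of the periods of its volume form are cyclotomic numbers. In particular, this happens
for only finitely many singularities with given weights.
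\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result}
Isolated critical points of holomorphic functions of $n$ variables are sorted by
their Milnor number $\mu$. By a \emph{stratum} we mean an irreducible component of a
locus $\mu=\mathrm{const}$ in the space of jets of functions with a critical point at
the origin (see Definition~\ref{def:strata}). A stratum $S$ has a Milnor number
$\mu(S)$, a codimension $c(S)$ and a modality $m(S)$, related by
\[
  \mu(S)=c(S)+m(S)+1 .
\]
The Morse functions form the open stratum $A_1$. We write $S\to S'$, and say that $S$
is \emph{adjacent} to $S'$, if $S$ lies in the closure of $S'$.

Problem 1975-15 of \cite{Arn} asks three things. Which singularities can absorb $A_1$?
Which can split it off? And why is every stratum connected to $A_1$ by a chain of
strata of all codimensions? Our main result settles the third question. The first
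example shows why that question is about codimension and not about $\mu$:

\begin{example}\label{ex:X9}
The stratum $X_9$ of $x^4+y^4$ has $\mu=9$ and $c=7$. It starts the chain
\[
  X_9\to E_7\to E_6\to D_5\to D_4\to A_3\to A_2\to A_1,
\]
in which the codimension drops by one at each step. The Milnor number drops by two at
the first step, and this cannot be avoided: no deformation of $x^4+y^4$ has Milnor
number $8$ \cite{BK}.
\end{example}

A natural way to build a chain is to pass from a stratum to a divisor in its boundary.
However, the locus where a semicontinuous invariant jumps need not be a divisor:

\begin{example}\label{ex:tau}
In the family $f=x^6+y^6+sx^4y^3+tx^3y^4$ the Milnor number is $25$. For
$(s,t)\neq(0,0)$, the ideal generated by $f$ in the Milnor algebra has the basis
$sx^4y^3+tx^3y^4$, $x^4y^4$. The Tjurina number is therefore $23$ away from the origin
and $25$ at the origin. It jumps in codimension two.
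\end{example}

For the Milnor number there is an obvious equation to try, but it vanishes on too
large a set:

\begin{observation}\label{obs:naive}
Near a boundary point of $S$, a function in $S$ has other critical points besides the
origin. The product of their critical values tends to zero at the boundary. It also
vanishes when one of these points reaches the zero level while staying away from the
origin. A priori, the boundary could be a small subset of a divisor of this second
kind.
\end{observation}

We replace the critical values by the idempotent which separates the origin from the
other critical points. The stratum is exactly the locus where this idempotent is
regular. This leads to our main result:

\begin{theorem*}[Purity and chains -- see Corollary~\ref{cor:affine} and
Theorem~\ref{thm:chain}]
Let $S$ be a stratum of codimension $c$, in any number of variables.
\begin{enumerate}
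\item The variety $S$ is affine, and $\overline S\smallsetminus S$ has pure
codimension one in $\overline S$.
\item There is a chain of strata $S=S_c\to S_{c-1}\to\dots\to S_0=A_1$ with
$c(S_i)=i$.
\end{enumerate}
\end{theorem*}

\begin{remark}
Purity holds over any Noetherian domain (Theorem~\ref{thm:purity}). The proof of (2)
therefore works over any algebraically closed field, with $A_1$ replaced by the open
stratum. We do not treat real strata, or complete intersections of higher codimension
and positive dimension.
\end{remark}

\subsection{Application: splitting off \texorpdfstring{$A_1$}{A1}}
The \emph{jump} $\lambda(f)$ of a non-Morse singularity $f$ is the least positive drop
of the Milnor number in a deformation of $f$. One says that $f$ \emph{splits off}
$A_1$ if $\lambda(f)=1$. Purity shows that the gap in Example~\ref{ex:X9} is caused by
the loss of a modulus:

\begin{theorem*}[See Proposition~\ref{prop:gaps} and Theorem~\ref{thm:jump}]
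For any singularity $f$ of modality $m(f)$, at most $m(f)$ of the integers
$1,\dots,\mu(f)$ fail to be Milnor numbers of deformations of $f$. If $f$ is a general
member of a stratum $S\neq A_1$, then
\[
  \lambda(f)=1+m(S)-\max\{\,m(S') : S\to S',\ S'\neq S\,\}.
\]
In particular, such an $f$ splits off $A_1$ if and only if $S$ is adjacent to another
stratum of the same modality.
\end{theorem*}

Special members of a stratum can have a smaller jump than general ones \cite{BKW}. In
the weighted homogeneous case we find an obstruction which applies to every member:

\begin{theorem*}[See Theorem~\ref{thm:periods} and Corollary~\ref{cor:finite}]
Let $f$ be a weighted homogeneous singularity of degree $1$, with weights
$w_1,\dots,w_n$ and $n\geq2$. If $f$ splits off $A_1$, then the ratios of the non-zero
periods of $dx_1\wedge\dots\wedge dx_n/df$ on $f^{-1}(1)$ lie in the field
$\Q(e^{2\pi i(w_1+\dots+w_n)})$. Up to a change of coordinates, only finitely many $f$
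with given weights split off $A_1$.
\end{theorem*}

These results answer Arnold's first two questions only in part. We do not list all the
singularities which split off $A_1$, and for absorbing $A_1$ we obtain only a
sufficient condition (Proposition~\ref{prop:gaps}).

\subsection{Motivation: the hierarchy of singularities}
Chains as in Example~\ref{ex:X9} can be read from the adjacency tables of the
singularities of small modality \cite{AGV}. Beyond this range there is no
classification, and the loci $\mu=\mathrm{const}$ can be singular \cite{Lue}. We know of
no earlier general result on the third question.

The second question has a larger literature. Gusein-Zade \cite{GZ} showed that
irreducible plane curve singularities split off $A_1$ and that some singularities do
not. Bodin \cite{Bod} studied the jump, following a question of A'Campo. For plane
curves, jumps and Milnor numbers of deformations have since been computed in several
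homogeneous and weighted homogeneous cases \cite{BK,BKW,MW}, and for linear deformations
\cite{Zak,KZ}. In more variables, the formulas known to us concern Newton
non-degenerate deformations \cite{BKW2,KW}. The theorems above restrict neither the
number of variables nor the deformation.

Our purity statement is analogous to the purity of Newton polygon strata, due to
de Jong and Oort \cite{dJO} and strengthened to affineness by Vasiu \cite{Vas}. For
Milnor numbers, the closest results we know are the characterizations of
$\mu$-constant families over a smooth base given by L\^e and Massey \cite[\S2]{LM}. Here
the base is the closure of a stratum, so we must allow it to be singular.

\subsection{Outline}
Section~\ref{sec:reminders} recalls the definitions of strata, adjacency and modality.
In Section~\ref{sec:chains} we reduce the existence of chains to purity, and then prove
purity. Section~\ref{sec:jumps} relates jumps to modality. Section~\ref{sec:weighted}
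treats weighted homogeneous singularities. It is the only part of the paper that uses
Hodge theory, and it relies on a rescaling lemma proved in
Appendix~\ref{app:rescaling}.

\subsection{Conventions and notations}
We write $x=(x_1,\dots,x_n)$, $dx=dx_1\wedge\dots\wedge dx_n$, and $(\partial f)$ for the
ideal of partial derivatives of $f$. Let $\m$ be the maximal ideal of $\C\{x\}$. A
\emph{singularity} is a germ $f\in\m^2$ with
$\mu(f)=\dim\C\{x\}/(\partial f)<\infty$. A \emph{deformation} of $f$ is a holomorphic
one-parameter family $f_s\in\m^2$ with $f_0=f$. Its Milnor number is $\mu(f_s)$ for
small $s\neq0$. Finally, $\Omega^k$ is the module of polynomial $k$-forms on $\C^n$.

\section{Reminders on \texorpdfstring{$\mu$}{mu}-constant strata}\label{sec:reminders}

We begin with the standard fact that a bound on a multiplicity can be tested on a jet.

\begin{lemma}\label{lem:jet}
Let $\kappa$ be a field, $\mathfrak a\subset\kappa[[x]]$ an ideal and $\nu\geq0$ an
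integer. If $\mathfrak a+(x)^{\nu+1}$ has colength at most $\nu$, then
$(x)^\nu\subset\mathfrak a$. In particular, $\mathfrak a$ and $\mathfrak a+(x)^{\nu+1}$
have the same colength as soon as one of them has colength at most $\nu$.
\end{lemma}

\begin{proof}
The colengths of $\mathfrak a+(x)^k$, for $0\leq k\leq\nu+1$, form a non-decreasing
sequence in $\{0,\dots,\nu\}$. Two consecutive terms are equal, so
$(x)^k\subset\mathfrak a+(x)^{k+1}$ for some $k\leq\nu$. We conclude by Nakayama's
lemma.
\end{proof}

Let $J^N=\m^2/\m^{N+1}$, identified with a space of polynomials. By
Lemma~\ref{lem:jet}, for $N>\nu$ the condition $\mu(f)=\nu$ depends only on the $N$-jet
of $f$. It defines a Zariski locally closed subset $\Sigma_\nu\subset J^N$.

\begin{definition}\label{def:strata}
A \emph{stratum} $S$ with Milnor number $\mu(S)=\nu$ is an irreducible component of
$\Sigma_\nu$. We write $c(S)$ for its codimension in $J^N$, and set
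$m(S)=\mu(S)-1-c(S)$. A singularity $f$ is \emph{adjacent} to $S$ if its jet lies in
$\overline S$. A stratum is adjacent to $S$ if it is contained in $\overline S$.
\end{definition}

Increasing $N$ multiplies $\Sigma_\nu$ by an affine space, so these notions do not
depend on $N$. In each argument we take $N$ larger than the Milnor numbers involved,
and we identify germs with their jets.

\begin{observation}\label{obs:boundary}
A stratum $S$ is closed in $\Sigma_{\mu(S)}$, and $\mu$ is upper semicontinuous. Hence
\[
  \overline S\smallsetminus S=\{f\in\overline S:\mu(f)>\mu(S)\}.
\]
If $S\to S'$ and $S\neq S'$, then $\mu(S)>\mu(S')$ and $c(S)>c(S')$. By the curve
selection lemma, $f$ has a deformation with Milnor number $\nu$ if and only if $f$ is
adjacent to a stratum with Milnor number $\nu$.
\end{observation}

\begin{reminder}[Modality]\label{rem:modality}
The orbit of $f$ under changes of coordinates has codimension $\mu(f)-1$ in $J^N$. By a
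theorem of Gabrielov \cite{Gab}, the modality $m(f)$ is the dimension at $f$ of the
locus $\mu=\mu(f)$ in a transversal to this orbit. Equivalently,
\[
  m(f)=\max\{\,m(S): f\in S\,\}.
\]
\end{reminder}

\section{Chains of strata}\label{sec:chains}

\subsection{The chain theorem}

\begin{theorem}\label{thm:chain}
Let $S\neq A_1$ be a stratum. Among the strata $S'\neq S$ with $S\to S'$, choose one with
the largest Milnor number. Then $c(S')=c(S)-1$.

Consequently, every stratum $S$ of codimension $c$ starts a chain
$S=S_c\to\dots\to S_0=A_1$ with $c(S_i)=i$.
\end{theorem}

We reduce Theorem~\ref{thm:chain} to the following statement about $n$ equations in $n$
unknowns.

\begin{theorem}[Purity]\label{thm:purity}
Let $A$ be a Noetherian domain and let $g_1,\dots,g_n\in A[[x]]$ be power series without
constant term. For $\p\in\Spec A$ with residue field $\kappa(\p)$, set
\[
  \mu(\p)=\dim_{\kappa(\p)}\kappa(\p)[[x]]/(g_1,\dots,g_n).
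\]
Assume that the generic value $\nu=\mu((0))$ is finite. Then
$U=\{\p:\mu(\p)=\nu\}$ is an affine open subscheme of $\Spec A$, and every irreducible
component of its complement has codimension one.
\end{theorem}

Its proof is given in Section~\ref{sec:idempotent}. We first draw the consequences.

\begin{corollary}\label{cor:affine}
Every stratum $S$ is an affine variety, and $\overline S\smallsetminus S$ has pure
codimension one in $\overline S$.
\end{corollary}

\begin{proof}
Take for $A$ the coordinate ring of $\overline S\subset J^N$, and for the $g_i$ the
partial derivatives of the universal polynomial. Then $U=S$ by
Observation~\ref{obs:boundary}.
\end{proof}

A boundary divisor of $S$ may be a proper subset of the closure of another stratum. For
this reason the next lemma gives only an inequality between codimensions.

\begin{lemma}\label{lem:step}
Let $S$ be a stratum and let $Z\subset\overline S\cap\Sigma_\nu$ be irreducible, with
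$\nu>\mu(S)$. There is a stratum $S^+$ which meets $\overline S$ and satisfies
\[
  Z\subset\overline{S^+},\qquad \mu(S)<\mu(S^+)\leq\nu,\qquad c(S^+)\leq c(S)+1 .
\]
\end{lemma}

\begin{proof}
Let $D$ be an irreducible component of $\overline S\smallsetminus S$ containing $Z$. By
Corollary~\ref{cor:affine}, it has codimension $c(S)+1$ in $J^N$. Let $\nu^+$ be the
least value of $\mu$ on $D$, so that $\mu(S)<\nu^+\leq\nu$. The set $D\cap\Sigma_{\nu^+}$
is open and dense in $D$, hence irreducible. It is therefore contained in a stratum
$S^+$ with Milnor number $\nu^+$. Then $D\subset\overline{S^+}$, and all the assertions
follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain} assuming Theorem~\ref{thm:purity}]
The stratum $S'$ exists because $S\to A_1$. Apply Lemma~\ref{lem:step} to $S'$, with
$Z=S$. We obtain a stratum $S^+$ with $S\to S^+$, $\mu(S^+)>\mu(S')$ and
$c(S^+)\leq c(S')+1$. The maximality of $\mu(S')$ forces $S^+=S$. Hence
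$c(S)\leq c(S')+1$, and the opposite inequality holds by
Observation~\ref{obs:boundary}. The chain is obtained by induction on $c$, since $A_1$
is the only stratum of codimension $0$.
\end{proof}

\begin{observation}
It follows that $c(S)$ is the greatest length of a chain of proper adjacencies starting
at $S$. The modality of a stratum can thus be read from its Milnor number and the
adjacency order.
\end{observation}

\subsection{The separating idempotent and proof of purity}\label{sec:idempotent}

\begin{proof}[Proof of Theorem~\ref{thm:purity}]
By Lemma~\ref{lem:jet}, the set $\{\mu\leq k\}$ is the locus where the finite $A$-module
$A[[x]]/((g_1,\dots,g_n)+(x)^{k+1})$ has fibres of dimension at most $k$. It is open, so
it contains the generic point if it is not empty. Hence $\mu\geq\nu$ everywhere and $U$
is open and dense. Note that $\nu\geq1$.

\step{1} (Reduction to a finite free algebra.) Replace $g_i$ by the sum of
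$x_i^{\nu+1}$ and of the terms of $g_i$ of degree at most $\nu$. This does not change
$g_i$ modulo $(x)^{\nu+1}$. By Lemma~\ref{lem:jet}, it changes neither $\nu$ nor $U$.

The $g_i$ are now polynomials with the pairwise coprime monic leading terms
$x_i^{\nu+1}$. Hence
\[
  B=A[x]/(g_1,\dots,g_n)
\]
is a free $A$-module of rank $r=(\nu+1)^n$, with basis the monomials $x^b$ such that
$b_i\leq\nu$ for all $i$. Set $I=(x)B$, so that $B/I=A$. For every $\p$, the algebra
$B\otimes\kappa(\p)$ is a product of Artinian local rings. Its factor at the origin has
dimension $\mu(\p)$.

\step{2} (The idempotent is regular on $U$.) By Lemma~\ref{lem:jet}, the $A$-modules
$B/I^{\nu}$ and $B/I^{\nu+1}$ have fibres of dimension $\nu$ at every point of $U$. Since
$U$ is reduced, both are locally free of rank $\nu$ on $U$. The surjection
$B/I^{\nu+1}\to B/I^\nu$ is then an isomorphism over $U$. So $I^\nu=I^{\nu+1}$ over $U$,
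and therefore $I^\nu=(I^\nu)^2$ there.

A finitely generated ideal which equals its square is generated by a unique idempotent.
We obtain a section $e$ of $B$ over $U$ such that $1-e$ is an idempotent generating
$I^\nu$. It is a solution $\varepsilon=e$ of the system
\begin{equation}\label{eq:idem}
  \varepsilon^2=\varepsilon,\qquad \varepsilon\equiv1\bmod I,\qquad
  I^\nu\varepsilon=0,\qquad \det(T-\varepsilon)=(T-1)^\nu T^{r-\nu},
\end{equation}
where in the last equation $\varepsilon$ acts on $B$ by multiplication.

\step{3} (The system has no other solutions.) The conditions \eqref{eq:idem} are
polynomial equations, with coefficients in $A$, in the $r$ coordinates of
$\varepsilon$. Let $\Gamma\subset\mathbb A^r_A$ be the reduced closed subscheme which
they define. It is affine, and $e$ defines a morphism $U\to\Gamma$ over $\Spec A$.

Consider a point of $\Gamma$ above $\p$, with residue field $\kappa$. It gives an
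idempotent $\varepsilon\in B\otimes\kappa$, and $\varepsilon(B\otimes\kappa)$ is the
product of some of the local factors of $B\otimes\kappa$. The second equation says that
the factor at the origin is among them. The third excludes all the others. The fourth
then says that $\mu(\p)=\nu$. Thus $\p\in U$, and $\varepsilon$ is the value of $e$ at
$\p$.

So $\Gamma\to\Spec A$ factors through $U$. Moreover, the tautological section
$\varepsilon$ and the pullback of $e$ agree at every point of $\Gamma$. They are sections
of a free module on a reduced scheme, so they are equal. The morphisms $U\to\Gamma$ and
$\Gamma\to U$ are therefore mutually inverse, and $U$ is affine.

\step{4} (Conclusion.) In a separated Noetherian scheme, the complement of a dense
affine open subset has pure codimension one \cite[Cor.~21.12.7]{EGA}.
\end{proof}

\section{Application: jumps and modality}\label{sec:jumps}

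We say that a stratum $S$ \emph{absorbs} $A_1$ if some singularity with Milnor number
$\mu(S)+1$ is adjacent to $S$.

\begin{proposition}\label{prop:gaps}
Let $f$ be a singularity adjacent to a stratum $S$.
\begin{enumerate}
\item At most $m(f)-m(S)$ of the integers in $[\mu(S),\mu(f)]$ fail to be Milnor numbers
of deformations of $f$.
\item If $f\notin S$ and $m(f)=m(S)$, then $f$ splits off $A_1$ and $S$ absorbs $A_1$.
\end{enumerate}
In particular, taking $S=A_1$, at most $m(f)$ of the integers $1,\dots,\mu(f)$ are
missed.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:step} repeatedly, with $Z=\{f\}$. We obtain strata
$S=T_0,T_1,\dots,T_k$ with strictly increasing Milnor numbers, such that $f$ is adjacent
to each of them and lies in $T_k$. Moreover $T_{i+1}$ meets $\overline{T_i}$ and
$c(T_{i+1})\leq c(T_i)+1$. Hence
\[
  k\geq c(T_k)-c(S)=\mu(f)-\mu(S)-m(T_k)+m(S).
\]
Each $\mu(T_i)$ is the Milnor number of a deformation of $f$. The number of missing
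integers is thus at most
\[
  \mu(f)-\mu(S)-k\ \leq\ m(T_k)-m(S)\ \leq\ m(f)-m(S).
\]
This proves (1). Under the assumptions of (2), we get $k\geq1$ and
$\mu(T_{i+1})=\mu(T_i)+1$ for all $i$. Then $T_{k-1}$ shows that $f$ splits off $A_1$, and
any point of $T_1\cap\overline S$ shows that $S$ absorbs $A_1$.
\end{proof}

Call $f\in S$ \emph{general} if it is adjacent only to those strata to which $S$ is
adjacent. There are finitely many strata with Milnor number at most $\mu(S)$, so the
general members form a dense Zariski open subset of $S$.

\begin{theorem}\label{thm:jump}
Let $f$ be a general member of a stratum $S\neq A_1$. Then
\[
  \lambda(f)=1+m(S)-\max\{\,m(S') : S\to S',\ S'\neq S\,\}.
\]
\end{theorem}

\begin{proof}
Write $\lambda=\lambda(f)$. The only stratum containing $f$ is $S$, so $m(f)=m(S)$. Let
$S'\neq S$ be such that $S\to S'$. Then $\mu(S')\leq\mu(S)-\lambda$, and the $\lambda-1$
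integers strictly between $\mu(S)-\lambda$ and $\mu(S)$ are not Milnor numbers of
deformations of $f$. Proposition~\ref{prop:gaps} gives $m(S)-m(S')\geq\lambda-1$.

Now choose $S'$ with the largest Milnor number. Since $f$ is general, we have
$\mu(S')=\mu(S)-\lambda$. By Theorem~\ref{thm:chain}, $c(S')=c(S)-1$. Hence
$m(S)-m(S')=\lambda-1$.
\end{proof}

\section{Application: weighted homogeneous singularities}\label{sec:weighted}

In this section $n\geq2$, and $f$ is a singularity which is weighted homogeneous of
degree $1$ for positive rational weights $w_1,\dots,w_n$. We assume $\mu=\mu(f)\geq2$.
Every variable occurs in $f\in\m^2$, so $w_i<1$. We give $x_i$ and $dx_i$ the degree
$w_i$, write $u^wx=(u^{w_1}x_1,\dots,u^{w_n}x_n)$, and set
\[
  a=\deg dx=w_1+\dots+w_n,\qquad \zeta=e^{2\pi ia}.
\]

\subsection{Lower deformations}
A \emph{lower deformation} of $f$ is a polynomial $P$ such that all the terms of $P-f$
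have degree $<1$. A germ $g$ has \emph{principal part} $f$ if all the terms of $g-f$ have
degree $>1$. As $u\to0$, the rescaled polynomial $uP(u^{-w}x)$ tends to $f$ and its
critical points tend to the origin. Statements about small deformations of $f$ therefore
apply to $P$.

\begin{reminder}\label{rem:lower}
Let $e_1=1,e_2,\dots,e_\mu$ be monomials forming a basis of $\C[x]/(\partial f)$.
\begin{enumerate}
\item[(a)] The $e_i$ form a basis of $\C[x]/(\partial P)$ for every lower deformation
$P$. So $P$ has $\mu$ critical points in $\C^n$, counted with multiplicity. The same
holds after adding a linear form to $P$. Hence $P$ is tame in the sense of \cite{Bro},
and in particular cohomologically tame \cite[\S8]{Sab06}.
\item[(b)] (Varchenko \cite{Var}.) For small $s$, the function
$f_s=f+\sum_{i\geq2}s_ie_i$ has a critical point of Milnor number $\mu$ near the origin
if and only if $s_i=0$ whenever $\deg e_i<1$.
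\item[(c)] (Gabrielov, Lazzeri, L\^e \cite{Gab,Laz,Le}.) If all the critical points of
$P$ have the same critical value, then $P$ has only one critical point.
\end{enumerate}
\end{reminder}

The following lemma is proved in Appendix~\ref{app:rescaling}.

\begin{lemma}\label{lem:rescaling}
Suppose that a germ with principal part $f$ has a deformation with Milnor number
$\nu<\mu$. Then some lower deformation of $f$ has a critical point with Milnor number
$\nu'$, where $\nu\leq\nu'<\mu$.
\end{lemma}

When all the weights are equal, the lemma reduces our question to known theorems on
polar degrees. The case $n=2$ was treated in \cite{BK,BKW}.

\begin{corollary}\label{cor:homogeneous}
Let $g$ be a germ whose principal part is a homogeneous singularity of degree $d\geq3$
in $n\geq2$ variables. Then $g$ splits off $A_1$ if and only if $(n,d)=(2,3)$. For each
$k$, the inequality $\lambda(g)\leq k$ is possible for only finitely many pairs $(n,d)$.
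\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:rescaling} with $\nu=\mu-\lambda(g)$. Let $V\subset\mathbb P^n$ be
the closure of the level set through the resulting critical point. It has degree $d$, is
smooth at infinity, and has isolated singularities. By \cite{DP}, its polar degree is
\[
  \pol(V)=(d-1)^n-\sum_{p\in V}\mu(V,p).
\]
Thus $\pol(V)\leq\lambda(g)$, and $\pol(V)\geq1$ by Reminder~\ref{rem:lower}(c). Among
hypersurfaces with isolated singularities, $n\geq2$ and $d\geq3$, polar degree $1$ occurs
only for $(n,d)=(2,3)$ \cite[Thm.~4]{Huh}. Each polar degree $k\geq2$ occurs for only
finitely many $(n,d)$, by the Finiteness Theorem of \cite{SST}. Finally, if
$(n,d)=(2,3)$ then $g$ has type $D_4$, which is adjacent to $A_3$.
\end{proof}

\subsection{Periods of the volume form}

\begin{reminder}[See \cite{Mal} and {\cite[Vol.~II]{AGV}}]\label{rem:periods}
Let $H=H_{n-1}(f^{-1}(1),\Q)$. The monodromy $h$ of $H$ has finite order. If
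$\eta\in\Omega^n$ is homogeneous of degree $\beta$, the periods of $\eta/df$ on
$f^{-1}(t)$ are constant multiples of $t^{\beta-1}$. If they all vanish, then
$\eta\in df\wedge\Omega^{n-1}$. In particular, the linear form
\[
  \pi\colon H_\C\to\C,\qquad \pi(\gamma)=\int_\gamma dx/df,
\]
is non-zero and satisfies $\pi\circ h=\zeta\pi$.
\end{reminder}

\begin{theorem}\label{thm:periods}
Suppose that some germ with principal part $f$ splits off $A_1$. Then there is
$\varpi\in\C$ such that $\pi(H)\subset\varpi\cdot\Q(\zeta)$.
\end{theorem}

We first reduce this theorem to the vanishing of certain periods of a polynomial with
two critical points.

\begin{construction}\label{con:two}
Under the assumption of Theorem~\ref{thm:periods}, Lemma~\ref{lem:rescaling} gives a
lower deformation $P$ with a critical point $q$ of Milnor number $\mu-1$. By
Reminder~\ref{rem:lower}, $P$ has exactly one other critical point $p$. This point is
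Morse, and $P(p)\neq P(q)$. After adding a constant and rescaling, we may assume that
$P(q)=0$ and $P(p)=1$.

Since $P$ is tame, it is a locally trivial fibration over $\C\smallsetminus\{0,1\}$. The
homology of a regular fibre in degree $n-1$ is the direct sum of the vanishing homologies
at $q$ and at $p$ \cite{Bro}. For large $|t|$, the substitution $x=t^wy$ turns $P/t$ into
a small deformation of $f$. This identifies the homology of $P^{-1}(t)$ with $H$, and the
monodromy along a large circle with $h$. Writing $\gamma(t)$ for the flat family of
classes defined by $\gamma\in H_\C$, we get
\begin{equation}\label{eq:limit}
  \pi(\gamma)=\lim_{t\to\infty}t^{1-a}\int_{\gamma(t)}dx/dP .
\end{equation}
Move the base point to $t=1/2$ through the appropriate half-plane. Then
\[
  H=H_q\oplus\Q\delta,\qquad h=h_1h_0 .
\]
Here $H_q$ is the vanishing homology at $q$, $\delta$ is the vanishing cycle at $p$, and
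$h_0$, $h_1$ are the monodromies around $0$ and $1$. The operator $h_0$ preserves $H_q$,
and $h_1\gamma=\gamma\pm\langle\gamma,\delta\rangle\delta$.
\end{construction}

\begin{proposition}\label{prop:vanishing}
Let $\gamma\in H_q\otimes\C$ satisfy $h\gamma=\zeta\gamma$. Then
$\int_{\gamma(t)}dx/dP$ vanishes identically.
\end{proposition}

This proposition is proved in Section~\ref{sec:brieskorn}.

\begin{proof}[Proof of Theorem~\ref{thm:periods} assuming
Proposition~\ref{prop:vanishing}]
Consider the subspace
\[
  K=(h-\zeta)H_\C\ \oplus\ \bigl(\ker(h-\zeta)\cap(H_q\otimes\C)\bigr)
\]
of $H_\C$. It is defined over $\Q(\zeta)$. It has codimension at most one, because $h$ is
semisimple and $H_q$ is a hyperplane. The form $\pi$ vanishes on the first summand by
Reminder~\ref{rem:periods}, and on the second by Proposition~\ref{prop:vanishing} and
\eqref{eq:limit}. As $\pi\neq0$, we get $\ker\pi=K$. So $\pi$ is a multiple of a linear
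form defined over $\Q(\zeta)$.
\end{proof}

\begin{example}
Let $f=x_1^{d_1}+\dots+x_n^{d_n}$. Multiplying $x_j$ by $e^{2\pi i/d_j}$ acts on $H$ and
multiplies $\pi$ by the same factor. So if $f$ splits off $A_1$, then $\Q(\zeta)$ contains
every $e^{2\pi i/d_j}$. For $x^4+y^4$ we have $\zeta=-1$, and we recover the gap in
Example~\ref{ex:X9}.
\end{example}

\begin{corollary}\label{cor:finite}
Fix the weights. Up to weighted homogeneous changes of coordinates, only finitely many
$f$ are principal parts of germs which split off $A_1$.
\end{corollary}

\begin{proof}
Let $Y$ be the space of weighted homogeneous singularities of degree $1$. It is open in a
vector space, and $\mu$ is constant on it. Let $Z=Y\cap\overline{\Sigma_{\mu-1}}$ be the
closed subset of those which split off $A_1$. If $g$ has principal part $f$, then
$u^{-1}g(u^wx)$ tends to $f$ as $u\to0$. So $f\in Z$ as soon as $g$ splits off $A_1$.

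Let $s\mapsto f_s$ be a holomorphic map from a disc to $Z$, and write
$\dot f_s=\partial_sf_s$. The homology groups of the $f_s^{-1}(1)$ form a constant local
system, and the forms $\pi_s$ depend holomorphically on $s$. By
Theorem~\ref{thm:periods}, the point $[\pi_s]\in\mathbb P(H_\C^*)$ stays in a countable
set. It is therefore constant, so $\partial_s\pi_s=b(s)\pi_s$ for some function $b$. On
the other hand, the derivative formula for Gelfand--Leray forms and homogeneity give
\[
  \partial_s\pi_s(\gamma)
  =-\partial_t\Big|_{t=1}\int_{\gamma(t)}\dot f_s\,dx/df_s
  =-a\int_{\gamma}\dot f_s\,dx/df_s .
\]
Thus all the periods of $(a\dot f_s+b(s)f_s)\,dx/df_s$ vanish. By
Reminder~\ref{rem:periods} and Euler's formula, $\dot f_s\in(\partial f_s)$.

The degree one part of $(\partial f)$ is the tangent space at $f$ to the orbit of the
group of graded automorphisms of $\C[x]$. Its dimension is the same for all $f\in Y$,
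since the Poincar\'e series of $\C[x]/(\partial f)$ depends only on the weights. So all
orbits in $Y$ have the same dimension, and every submanifold of $Y$ contained in $Z$ is
tangent to them. By Mather's lemma \cite[Lem.~3.1]{Mat}, such a submanifold lies in a
single orbit if it is connected. We conclude because $Z$ is a finite union of connected
smooth locally closed subvarieties.
\end{proof}

\subsection{The Brieskorn lattice and proof of the vanishing}\label{sec:brieskorn}
We keep the notation of Construction~\ref{con:two}.

\begin{reminder}[{\cite{Sab06}}]\label{rem:brieskorn}
Set
\[
  G=\Omega^n[z^{\pm1}]\big/(z\,d-dP\wedge)\,\Omega^{n-1}[z^{\pm1}],
\]
and let the \emph{Brieskorn lattice} $G_0\subset G$ be the image of $\Omega^n[z]$. It is a
free $\C[z]$-module of rank $\mu$, and $G_0/zG_0=\Omega^n/dP\wedge\Omega^{n-1}$. The module
$G$ has a connection $\nabla=\nabla_{\partial_z}$, determined by $z^2\nabla\eta=P\eta$ for
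$\eta\in\Omega^n$. We view $G$ as a module over the Weyl algebra
$\C[t]\langle\partial_t\rangle$, with $t=z^2\nabla$ and $\partial_t=z^{-1}$.
\end{reminder}

\begin{lemma}\label{lem:line}
Let $\theta$ be a $\C[z^{\pm1}]$-linear endomorphism of $G$ which commutes with $\nabla$
and preserves $G_0$. Then $\theta$ preserves the line $\C\,dx$.
\end{lemma}

\begin{proof}
Give $z$ the degree $1$, and let $W_\beta\subset G$ be spanned by the classes of the
elements $z^jx^b\,dx$, $j\in\Z$, of degree at most $\beta$. Set $\omega_i=e_i\,dx$ and
$\alpha_i=\deg\omega_i$. A homogeneous $n$-form is the sum of a combination of the
$\omega_i$ and of a form $df\wedge\psi$, both of the same degree. In $G$ we have
\[
  df\wedge\psi=z\,d\psi-d(P-f)\wedge\psi,
\]
and the $n$-forms $d\psi$ and $d(P-f)\wedge\psi$ have smaller degree. By induction, the
$\omega_i$ generate $G_0$, so they are a basis of it. Moreover, $W_\beta$ has the
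$\C$-basis $\{z^j\omega_i: j+\alpha_i\leq\beta\}$. In particular,
\[
  W_a\cap G_0=\C\,dx .
\]

It remains to check that $\theta$ preserves $W$. This is the usual uniqueness argument
for the Kashiwara--Malgrange filtration. Let $\xi=\sum w_ix_i\partial_{x_i}$. Taking
$\psi=\iota_\xi\omega_i$ in the relation $dP\wedge\psi=z\,d\psi$ gives
$\xi(P)\omega_i=\alpha_iz\omega_i$. Hence
\[
  z\nabla\omega_i=\alpha_i\omega_i+z^{-1}(P-\xi(P))\,\omega_i,
\]
and the last term has degree $<\alpha_i$. So $z\nabla$ acts on $\gr^W_\beta$ as
multiplication by $\beta$. Suppose $\theta\neq0$, and let $\sigma$ be the least number such
that $\theta\omega_i\in W_{\alpha_i+\sigma}$ for all $i$. Then
$\theta W_\beta\subset W_{\beta+\sigma}$ for all $\beta$, and the induced map
$\gr^W_\beta\to\gr^W_{\beta+\sigma}$ is non-zero for some $\beta$. It commutes with
$z\nabla$, so $\sigma=0$.
\end{proof}

To produce such an endomorphism we use the Hodge-theoretic description of $G_0$, which
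holds for every cohomologically tame function:

\begin{theorem}[Sabbah {\cite[\S4]{Sab08}}]\label{thm:sabbah}
There is a polarizable pure Hodge module on the affine line, smooth away from the
critical values of $P$, whose underlying filtered regular holonomic
$\C[t]\langle\partial_t\rangle$-module $(M,F_\bullet)$ has the following property. There
is an isomorphism $M[\partial_t^{-1}]\simeq G$ under which, for a suitable indexing of
$F_\bullet$,
\[
  G_0=\sum_j\partial_t^{-j}\loc(F_jM).
\]
Here $\loc\colon M\to M[\partial_t^{-1}]$ is the localization map.
\end{theorem}

\begin{construction}\label{con:split}
The module $M$ is semisimple. Write $M=M'\oplus M''$, where $M'$ is the sum of the simple
submodules which are singular at $t=1$, and $M''$ is the sum of the others. This
decomposition is compatible with $F_\bullet$. Indeed, a polarizable Hodge module on a
curve is the direct sum of modules supported at points and of the minimal extension of a
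polarizable variation of Hodge structure \cite{Sai}. The isotypic decomposition of the
local system of such a variation is compatible with its Hodge filtration
\cite[Prop.~1.13]{Del}. Localizing, we obtain a decomposition of connections
\[
  G=G'\oplus G''
\]
whose projectors preserve $G_0$.
\end{construction}

\begin{lemma}\label{lem:dx}
The class of $dx$ lies in $G'$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:line}, $dx$ is an eigenvector of the projectors, so it lies in $G'$ or
in $G''$. The simple summands of $M''$ are regular holonomic and smooth on $\C^*$. Each is
thus isomorphic to $\C[t]$, to $\C[t^{\pm1}]/\C[t]$, or to some $t^\beta\C[t^{\pm1}]$. It
follows that $z\nabla=\partial_tt$ acts locally finitely on $G''$.

Suppose that $dx\in G''$. Then $\chi(z\nabla)\,dx=0$ for a monic polynomial $\chi$, say of
degree $k$. The operators $z^k\chi(z\nabla)$ and $(z^2\nabla)^k$ agree on $G_0$ modulo
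$zG_0$. Hence $P^k\,dx$ vanishes in $G_0/zG_0$, that is, $P^k\in(\partial P)$. Evaluating at
$p$ contradicts $P(p)=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:vanishing}]
\leavevmode

\step{1} (Local monodromies.) We have
$\zeta\gamma=h_1h_0\gamma=h_0\gamma\pm\langle h_0\gamma,\delta\rangle\delta$. Both $\gamma$
and $h_0\gamma$ lie in $H_q\otimes\C$, while $\delta$ does not. Therefore
$h_0\gamma=\zeta\gamma$ and $\langle\gamma,\delta\rangle=0$. In particular,
$h_1\gamma=\gamma$.

\step{2} (The periods are finite sums of powers.) For $\psi\in\Omega^{n-1}$, set
$I_\psi(t)=\int_{\gamma(t)}\psi$. By Step~1, the function $t^{-a}I_\psi$ is single-valued
on $\C\smallsetminus\{0,1\}$. Since $\langle\gamma,\delta\rangle=0$, the class $\gamma(t)$
can be represented, for $t$ near $1$, by a cycle which avoids a Milnor ball around $p$. So
$I_\psi$ extends holomorphically across $t=1$. It has moderate growth at $0$ and $\infty$,
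by the regularity of the Gauss--Manin connection. It tends to zero as $t\to0$, because
$\gamma$ vanishes at $q$ \cite{Mal}. Hence $I_\psi$ is a finite linear combination of
powers $t^\beta$ with $\beta\in a+\Z$ and $\beta>0$.

\step{3} (Laplace transform.) Every $\eta\in\Omega^n$ is of the form $d\psi$, and then
$\int_{\gamma(t)}\eta/dP=I_\psi'(t)$. For $z>0$, set
\[
  \ell(\eta)=\int_0^\infty e^{-t/z}\Bigl(\int_{\gamma(t)}\eta/dP\Bigr)dt .
\]
This transform sends $t^{\beta-1}$ to $\Gamma(\beta)z^\beta$. So $\ell(\eta)$ lies in
$L=z^a\C[z^{\pm1}]$, and it is zero only if the period of $\eta/dP$ is zero. Integration
by parts gives $\ell(dP\wedge\psi)=z\,\ell(d\psi)$, and we also have
$z^2\partial_z\ell(\eta)=\ell(P\eta)$. Therefore $\ell$ extends to a morphism of
connections $G\to L$.

\step{4} (Conclusion.) Every element of $L$ is killed by a non-zero polynomial in
$z\partial_z=\partial_tt$. So every simple $\C[t]\langle\partial_t\rangle$-submodule of $L$
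is smooth at $t=1$. It follows that $\ell\circ\loc$ vanishes on $M'$, and hence that $\ell$
vanishes on $G'$. By Lemma~\ref{lem:dx}, $\ell(dx)=0$.
\end{proof}

\appendix

\section{A rescaling lemma}\label{app:rescaling}

\begin{proof}[Proof of Lemma~\ref{lem:rescaling}]
Let $g$ be the given germ. The closed set $\overline{\Sigma_\nu}$ contains $g$, hence all
the germs $u^{-1}g(u^wx)$ with $u>0$, and hence their limit $f$. The unfolding $f_s$ of
Reminder~\ref{rem:lower}(b) is versal up to additive constants. So there are sequences
$s^{(k)}\to0$ and $x^{(k)}\to0$ such that $x^{(k)}$ is a critical point of $f_{s^{(k)}}$
with Milnor number $\nu$.

Fix a small ball around the origin. For large $k$, the function $f_{s^{(k)}}$ has exactly
$\mu$ critical points in it, counted with multiplicity. As $1\leq\nu<\mu$, none of them has
Milnor number $\mu$. By Reminder~\ref{rem:lower}(b), the number
\[
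  \rho_k=\max\bigl\{\,|s^{(k)}_i|^{1/(1-\deg e_i)} : i\geq2,\ \deg e_i<1\,\bigr\}
\]
is positive. It tends to $0$. Consider
\[
  P_k(x)=\rho_k^{-1}f_{s^{(k)}}(\rho_k^wx)
        =f+\sum_{i\geq2}s_i^{(k)}\rho_k^{\deg e_i-1}e_i .
\]
The coefficients with $\deg e_i\geq1$ tend to $0$. The largest absolute value of a
coefficient with $\deg e_i<1$ is $1$. After passing to a subsequence, $P_k$ converges to a
lower deformation $P=f+\sum_{i\geq2}s_ie_i$ with $s\neq0$.

Choose an open ball $\mathbb B$ containing all the critical points of $P$. For large $k$,
the polynomial $P_k$ has $\mu$ critical points in $\mathbb B$, counted with multiplicity.
Their images under $x\mapsto\rho_k^wx$ are critical points of $f_{s^{(k)}}$ which tend to
the origin. They therefore account for all the critical points of $f_{s^{(k)}}$ in the
small ball, and $\rho_k^{-w}x^{(k)}\in\mathbb B$. A limit point of this bounded sequence is
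a critical point of $P$. By semicontinuity, its Milnor number $\nu'$ is at least $\nu$.

Suppose that $\nu'=\mu$. Then the polynomials
\[
  uP(u^{-w}x)=f+\sum_{i\geq2}u^{1-\deg e_i}s_ie_i,
\]
for small $u>0$, have a critical point of Milnor number $\mu$ near the origin. This
contradicts Reminder~\ref{rem:lower}(b). Hence $\nu'<\mu$.
\end{proof}

\end{document}
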